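\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Principal Functions of Bi-Free Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the principal function of the bi-free sum of two arbitrary pairs of self-adjoint operators with trace class commutators. For hyponormal sums of pairs with rank one commutation, we show that the spectrum and essential spectrum of the pure part equal the product of the supports of the marginals, unless both summands come from ellipses of the same shape and orientation. We also prove that principal functions converge uniformly in the bi-free central limit theorem when the covariance is non-singular.
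\end{abstract}

\maketitle

\section{Introduction}

Bi-free probability, which began with Voiculescu's paper \cite{V2014}, concerns operators acting from the left and from the right on a free product of Hilbert spaces. Left and right operators coming from different factors commute, and those coming from the same factor commute outside a single copy of that factor. Consequently, if $(a_1,b_1)$ and $(a_2,b_2)$ are pairs of self-adjoint operators with trace class commutators, then so is their bi-free sum $(a,b)$. The basic invariant of such a pair is Pincus' principal function \cite{P1968,CP1977}, an integrable function on the plane that extends the negative of the Fredholm index of $a+ib-\zeta$ into the essential spectrum. This leads to the problem of finding the principal function of a bi-free sum and the spectrum it describes.

In \cite{V2016}, Voiculescu observed that hyponormal operators with rank one self-commutator are closed under bi-free addition, and he found the partial $R$-transform that gives the moments of the sum. That transform was later expressed through subordination functions in \cite{BBGS2018}. Dykema and Na \cite{DN2016} computed the principal function and essential spectrum for the bi-free central limit distributions. To our knowledge, these have remained the only bi-free sums for which this has been done. Moreover, in higher rank no formula for moments can suffice, since adding a direct summand orthogonal to the state vector can change the principal function but changes no moment.

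The purpose of this paper is to find the principal function in general, and the spectrum in the rank one setting of \cite{V2016}. Section \ref{sec:prelim} collects notation and known results. Section \ref{sec:det} shows that the double Poisson integrals of the three principal functions satisfy
\[
\cP[g](z,w)=\cP[g_1](\omega_1(z),\eta_1(w))+\cP[g_2](\omega_2(z),\eta_2(w))+\gamma(z,w),
\]
where $\omega_j$ and $\eta_j$ are the subordination functions of the marginals and $\gamma$ is an explicit function with $|\gamma|<2$. Section \ref{sec:rank} treats the rank one case, where $0\leq g\leq 1$. Apart from one explicit family of exceptions, $g$ lies strictly between $0$ and $1$ almost everywhere on a product set and vanishes elsewhere. This determines the spectrum, and it shows that ellipses are the only planar sets whose indicator functions are bi-freely decomposable. Section \ref{sec:clt} proves a uniform central limit theorem for principal functions. The limit is the function of Dykema and Na plus a multiple of the product of two semicircular densities, which accounts for the part of the commutator that the state does not detect.

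Our calculations use Haagerup's factorization of the resolvent \cite{H1997}, which Voiculescu applied to the vacuum expectation of a product of two resolvents in \cite{V2016}. Here it is used to evaluate traces of commutators, and to find every tensor component of the vector obtained by applying two resolvents to the vacuum.

\section{Background and Preliminaries}
\label{sec:prelim}

All operators are bounded, inner products are linear in the first entry, and $\bC^+$ is the open upper half-plane. We write $\Log$ and $\Arg$ for the principal branches.

\subsection{Principal Functions}

By a \emph{pair} we mean two self-adjoint operators $a,b$ on a Hilbert space $\cH$ with $[a,b]$ of trace class, together with a unit vector $\xi\in\cH$. Let $\varphi=\langle\,\cdot\,\xi,\xi\rangle$, let $P$ be the projection onto $\bC\xi$, and put
\[
\cH^\circ=\cH\ominus\bC\xi,\qquad a^\circ=a-\varphi(a),\qquad b^\circ=b-\varphi(b),\qquad \lambda=\Tr(i[a,b])\in\bR.
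\]
For $z,w\in\bC\setminus\bR$, write $R=(z-a)^{-1}$, $S=(w-b)^{-1}$, and
\[
G(z,w)=\varphi(RS),\qquad \widetilde G(z,w)=\varphi(SR)=\overline{G(\bar z,\bar w)}.
\]

If $A$ and $B$ are invertible and $[A,B]$ is of trace class, let $\{A,B\}=\det(ABA^{-1}B^{-1})$. Since the Fredholm determinant is multiplicative and invariant under similarity, $\{A,B\}$ is multiplicative in each entry whenever all of the symbols involved are defined. The Helton--Howe--Pincus formula \cite{HH1973} states that
\begin{align}
\{e^A,e^B\}=\exp\Tr[A,B]\qquad\text{if $[A,B]$ is of trace class.} \label{eq:HHP}
\end{align}

Let $E(z,w)=\{z-a,w-b\}=\det(1+[a,b]RS)$. By the theorem of Carey and Pincus \cite{CP1977} (see also \cite{C1979,MP1989}), there is a unique compactly supported real function $g\in L^1(\bR^2)$, the \emph{principal function}, such that
\begin{align}
E=e^L,\qquad L(z,w)=\frac{1}{2\pi i}\iint\frac{g(x,y)}{(x-z)(y-w)}\,dx\,dy. \label{eq:CP}
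\end{align}
Comparing leading terms at infinity gives $\iint g=2\pi\lambda$. For $z,w\in\bC^+$, the double Poisson integral of $g$ is
\begin{align}
\cP[g](z,w)=\frac{1}{\pi^2}\iint g(x,y)\im\frac{1}{x-z}\im\frac{1}{y-w}\,dx\,dy=\frac1\pi\im\big(L(z,w)-L(z,\bar w)\big), \label{eq:poisson}
\end{align}
and $\cP[g](x+i\epsilon,y+i\epsilon)$ converges to $g(x,y)$ in $L^1(\bR^2)$ as $\epsilon\downarrow0$.

\subsection{Bi-Free Sums}

Let $(a_j,b_j)$, $j=1,2$, be pairs on $(\cH_j,\xi_j)$. Objects attached to these pairs carry the subscript $j$, and $j'$ denotes $3-j$. The free product Hilbert space is
\[
\cH=\bC\xi\oplus\bigoplus_J\cH_J,\qquad \cH_J=\cH^\circ_{j_1}\otimes\cdots\otimes\cH^\circ_{j_n},
\]
where $J=(j_1,\ldots,j_n)$ ranges over the non-empty alternating words in $1$ and $2$. We identify $\cH_j$ with $\bC\xi\oplus\cH_j^\circ$. The left representation $\ell_j$ of $B(\cH_j)$ acts on the first tensor factor if that factor has index $j$, and otherwise on a copy of $\xi_j$ placed in front of the tensor. The right representation $r_j$ does the same at the other end. From \cite{V2014} we have
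\begin{align}
[\ell_j(A),r_{j'}(B)]=0,\qquad [\ell_j(A),r_j(B)]=[A,B]\oplus0\quad\text{on }\cH_j\oplus\cH_j^\perp. \label{eq:commute}
\end{align}
The \emph{bi-free sum} is given by $a=\ell_1(a_1)+\ell_2(a_2)$ and $b=r_1(b_1)+r_2(b_2)$. By (\ref{eq:commute}) it is again a pair, and $\lambda=\lambda_1+\lambda_2$.

\subsection{Subordination}
\label{sub:subord}

Let $\mu_a$ be the distribution of $a$, let $G_a(z)=\varphi((z-a)^{-1})$, let $F_a=1/G_a$, and let $K_a$ be the inverse of $G_a$ near infinity. For a bi-free sum, $\mu_a=\mu_{a_1}\boxplus\mu_{a_2}$. By \cite{V1993,Bi1998,BB2007}, there are holomorphic maps $\omega_1,\omega_2:\bC^+\to\bC^+$ with
\begin{align}
G_a=G_{a_1}\circ\omega_1=G_{a_2}\circ\omega_2,\qquad \omega_1(z)+\omega_2(z)=z+F_a(z). \label{eq:subord}
\end{align}
We set $\omega_j(\bar z)=\overline{\omega_j(z)}$. For large $|z|$ one has $\omega_j(z)=K_{a_j}(G_a(z))=z+O(1)$. The corresponding functions for $b$ are denoted $\eta_1$ and $\eta_2$.

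Let $U$ be the open set of all $x\in\bR$ such that $\omega_1$ and $\omega_2$ continue from $\bC^+$ to holomorphic maps of a disc centred at $x$ into $\bC^+$. Define $V$ in the same way from $\eta_1$ and $\eta_2$. For $x\in U$ we write $x^+$ and $x^-$ to indicate values obtained by continuation from the upper and lower half-planes, and similarly for $y\in V$.

A half-plane together with such discs is a connected domain, and we will use the following fact about it. If a scalar or vector valued holomorphic function on a product of two such domains is not identically zero, then its zeros in $U\times V$ form a relatively closed null set. Indeed, otherwise the function would vanish on a rectangle in $\bR^2$ by real analyticity, and hence everywhere.

\subsection{Centred Resolvents}
\label{sub:centred}

For a bi-free sum and non-real $z,w$, consider the operators
\[
X_j=F_a(z)(\omega_j(z)-a_j)^{-1}-1,\qquad Y_j=F_b(w)(\eta_j(w)-b_j)^{-1}-1
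\]
on $\cH_j$, which have expectation zero by (\ref{eq:subord}). Define $u_j,v_j,m_j\in\cH_j^\circ$ and scalars $k_j,\tilde k_j,\rho,\tilde\rho$ by
\[
u_j=X_j\xi_j,\quad v_j=Y_j\xi_j,\quad X_jv_j=k_j\xi_j+m_j,\quad \tilde k_j=\varphi_j(Y_jX_j),\quad \rho=k_1k_2,\quad\tilde\rho=\tilde k_1\tilde k_2.
\]
All of these are holomorphic in $(z,w)$ and continue to the points $(x^\pm,y^\pm)$ with $(x,y)\in U\times V$. We have $\tilde\rho(z,w)=\overline{\rho(\bar z,\bar w)}$ and
\begin{align}
k_j=F_a(z)F_b(w)\,G_j(\omega_j(z),\eta_j(w))-1=\langle v_j(w),u_j(\bar z)\rangle. \label{eq:k}
\end{align}
The resolvent identity and (\ref{eq:subord}) give
\begin{align}
\|u_j\|^2=\frac{\im F_a}{\im\omega_j}-1,\qquad 1-\|u_1\|^2\|u_2\|^2=\frac{\im z\,\im F_a}{\im\omega_1\,\im\omega_2}, \label{eq:norms}
\end{align}
and likewise for $v_j$. Thus $|\rho|<1$ for non-real $z,w$, whereas $\|u_1\|\|u_2\|=1$ at $x^\pm$ and $\|v_1\|\|v_2\|=1$ at $y^\pm$. In this notation the additivity of Voiculescu's partial $R$-transform \cite[Lemma 2.14]{V2016} reads
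\begin{align}
G(z,w)=G_a(z)G_b(w)\,\frac{(1+k_1)(1+k_2)}{1-\rho}. \label{eq:Voiculescu}
\end{align}

On $\cH$ we abbreviate $\ell_j(X_j)$ to $X_j$ and $r_j(Y_j)$ to $Y_j$. Equation (\ref{eq:subord}) yields Haagerup's factorization
\begin{align}
G_a(z)(z-a)=(1+X_1)^{-1}+(1+X_2)^{-1}-1=(1+X_1)^{-1}(1-X_1X_2)(1+X_2)^{-1}. \label{eq:Haagerup}
\end{align}
For large $|z|$ we have $\|X_j\|<1$, so $F_a(z)R$ is the sum of $1$ and all alternating products of $X_1$ and $X_2$. The same statements hold for $b$ and the $Y_j$.

Finally, we record how an alternating product $W$ of $X_1$ and $X_2$ acts on $v_I=v_{i_1}\otimes\cdots\otimes v_{i_p}$, where $v_\emptyset=\xi$. If a tensor does not begin with index $j$, then $X_j$ \emph{creates} $u_j$ in front of it. If the tensor begins with $v_j$, then $X_j$ produces two terms: it \emph{deletes} $v_j$ with a factor $k_j$, or it \emph{replaces} $v_j$ by $m_j$. Hence all factors of $W$ create, unless the rightmost one has index $i_1$. In that case $Wv_I$ is the sum of the terms in which the first $r\geq0$ factors to act delete, after which one of the following occurs:
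\begin{enumerate}
\item[(a)] no factor of $W$ remains;
\item[(b)] the next factor replaces, and any remaining factors create;
\item[(c)] no letter of $I$ remains, and the remaining factors (at least one) create.
\end{enumerate}

\section{The Principal Function of a Bi-Free Sum}
\label{sec:det}

In this section $(a,b)$ is the bi-free sum of two arbitrary pairs. Since the principal function is encoded by the determinant $E$, the main step is the following formula.

\begin{thm}
\label{thm:det}
For all $z,w\in\bC\setminus\bR$,
\[
L(z,w)=L_1(\omega_1(z),\eta_1(w))+L_2(\omega_2(z),\eta_2(w))+\Log(1-\tilde\rho)-\Log(1-\rho).
\]
\end{thm}

By (\ref{eq:Haagerup}), $E$ is a product of nine symbols. Two lemmas will evaluate those that involve a middle factor.

\begin{lem}
\label{lem:mixed}
For $n,m\geq1$ and $j=1,2$, we have $\Tr[X_j^n,(Y_1Y_2)^m]=\Tr[(X_1X_2)^n,Y_j^m]=0$.
\end{lem}
\begin{proof}
By (\ref{eq:commute}), the Leibniz rule, and cyclicity of the trace,
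\[
\Tr[X_j^n,(Y_1Y_2)^m]=m\Tr\big([X_j^n,Y_j]\,Y_{j'}(Y_jY_{j'})^{m-1}\big).
\]
The commutator on the right is supported on $\cH_j$. When $Y_{j'}(Y_jY_{j'})^{m-1}$ is applied to a vector of $\cH_j$, each factor appends a letter and the last letter has index $j'$. The result is orthogonal to $\cH_j$, so the trace is zero. The second trace is handled by exchanging left and right.
\end{proof}

The next formula has the form of a difference of two of the spoke diagram sums that define second order freeness in \cite{MS2006}.

\begin{lem}
\label{lem:cycle}
For $n,m\geq1$, we have $\Tr[(X_1X_2)^n,(Y_1Y_2)^m]=\delta_{n,m}\,n\,(\rho^n-\tilde\rho^{\,n})$.
\end{lem}
\begin{proof}
Let $W_j=X_{j'}(X_jX_{j'})^{n-1}$. Applying the Leibniz rule in both entries gives
\begin{align}
\Tr[(X_1X_2)^n,(Y_1Y_2)^m]=n\sum\Tr\big([X_j,Y_j]\,B''W_jB'\big), \label{eq:Leibniz}
\end{align}
where the sum is over the $2m$ ways of writing the word $(Y_1Y_2)^m$ as $B'Y_jB''$ with $j\in\{1,2\}$. Fix one such term and let $p$ and $q$ be the lengths of $B'$ and $B''$. As $p+q=2m-1$, the numbers $p$ and $q$ have opposite parity. Since $[X_j,Y_j]$ is supported on $\cH_j$, we need only find
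\[
\langle W_jB'h,(B'')^*h'\rangle\qquad\text{for }h,h'\in\cH_j^\circ\cup\{\xi\}.
\]
Both $B'$ and $(B'')^*$ act on these vectors by appending letters, the first of which has index $j'$.

Suppose $h\in\cH_j^\circ$. Then $W_jB'h$ is a tensor of length $2n+p$ that begins with index $j'$. On the other hand, $(B'')^*h'$ either begins with index $j$ or has length $q$. Thus the inner product is zero. Moving $W_j$ to the other side shows in the same way that it is zero when $h'\in\cH_j^\circ$.

Now let $h=h'=\xi$, and use the outcomes listed in Section \ref{sub:centred}. Outcome (b) changes the length of $B'\xi$ by an even number, so it contributes nothing. Outcome (a) leaves a tensor that is empty or begins with index $j$, so it contributes only if $p=2n-1$ and $q=0$. In outcome (c), and also when $p=0$, there are $p$ deletions and $2n-1-p$ creations, so a contribution requires $q=2n-1-p$. Therefore the inner product vanishes unless $m=n$. When $m=n$, since $\langle u_i,Y_i^*\xi_i\rangle=\tilde k_i$, it equals the product of $k_i$ over the letters $Y_i$ of $B'$ and of $\tilde k_i$ over the letters $Y_i$ of $B''$.

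Finally, $\varphi([X_j,Y_j])=k_j-\tilde k_j$. Hence for $m=n$ the sum in (\ref{eq:Leibniz}) is
\[
\sum\Big(\prod_{Y_i\text{ in }B'}k_i\Big)(k_j-\tilde k_j)\Big(\prod_{Y_i\text{ in }B''}\tilde k_i\Big),
\]
which telescopes to $\rho^n-\tilde\rho^{\,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $|z|$ and $|w|$ be so large that $\|X_j\|,\|Y_j\|<1$. Each factor in (\ref{eq:Haagerup}) and in its analogue for $b$ then has a logarithm given by a power series. The commutator of a left logarithm with a right logarithm may be expanded term by term in trace norm, because
\[
\|[A^n,B^m]\|_1\leq nm\|A\|^{n-1}\|B\|^{m-1}\|[A,B]\|_1.
\]
Non-zero scalar factors do not affect a symbol, so $E(z,w)$ is the product of the nine symbols of these factors. We evaluate them with (\ref{eq:HHP}).

By (\ref{eq:commute}),
\[
\{(1+X_j)^{-1},(1+Y_j)^{-1}\}=E_j(\omega_j(z),\eta_j(w)),\qquad \{(1+X_j)^{-1},(1+Y_{j'})^{-1}\}=1.
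\]
The four symbols with exactly one middle factor equal $1$ by Lemma \ref{lem:mixed}. By Lemma \ref{lem:cycle},
\[
\{1-X_1X_2,1-Y_1Y_2\}=\exp\sum_{n\geq1}\frac{\rho^n-\tilde\rho^{\,n}}{n}=\frac{1-\tilde\rho}{1-\rho}.
\]
Thus the two sides of the theorem have the same exponential near $(\infty,\infty)$. Both tend to $0$ there, so they agree near that point. Since $|\rho|,|\tilde\rho|<1$, both sides are holomorphic on each of the four products of half-planes, and the identity follows.
\end{proof}

\begin{thm}
\label{thm:principal}
For $z,w\in\bC^+$,
\[
\cP[g](z,w)=\cP[g_1](\omega_1(z),\eta_1(w))+\cP[g_2](\omega_2(z),\eta_2(w))+\gamma(z,w),
\]
where
\[
\pi\gamma(z,w)=\Arg(1-\rho(z,\bar w))+\Arg(1-\rho(\bar z,w))-\Arg(1-\rho(z,w))-\Arg(1-\rho(\bar z,\bar w)).
\]
Furthermore, the set $\Omega$ of all $(x,y)\in U\times V$ at which none of the four numbers $\rho(x^\pm,y^\pm)$ equals $1$ is open and has full measure in $U\times V$. On $\Omega$ the principal function has the real analytic representative
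\[
g(x,y)=\sum_{j=1}^2\cP[g_j](\omega_j(x^+),\eta_j(y^+))+\gamma(x^+,y^+).
\]
\end{thm}
\begin{proof}
The first formula follows from Theorem \ref{thm:det}, equation (\ref{eq:poisson}), and $\tilde\rho(z,w)=\overline{\rho(\bar z,\bar w)}$. The claim about $\Omega$ follows by applying the last paragraph of Section \ref{sub:subord} to $1-\rho$. On $\Omega$ the numbers $1-\rho(x^\pm,y^\pm)$ have positive real part, so the stated representative is real analytic. It is the pointwise limit of $\cP[g](x+i\epsilon,y+i\epsilon)$, and hence it agrees almost everywhere with the $L^1$ limit $g$.
\end{proof}

\section{Spectra for Rank One Commutation}
\label{sec:rank}

We now specialize to the systems studied in \cite[Section 3]{V2016}, identifying $\bC$ with $\bR^2$.

\begin{defn}
A pair $(a,b)$ is a \emph{rank one pair} if $i[a,b]=\lambda P$, where any real $\lambda$, including $0$, is allowed. It is \emph{non-constant} if $a^\circ\xi\neq0$ and $b^\circ\xi\neq0$. A non-constant rank one pair is \emph{elliptic with parameter $\tau$} if $b^\circ\xi=\tau a^\circ\xi$ and $\im\tau<0$.
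\end{defn}

By (\ref{eq:commute}), a bi-free sum of rank one pairs is a rank one pair. For any rank one pair, $\lambda=-2\im\langle b^\circ\xi,a^\circ\xi\rangle$ and $E=1-i\lambda G$.

When $\lambda>0$, the operator $T=a+ib$ is hyponormal with $[T^*,T]=2\lambda P$. Its \emph{pure part} $T_p$ is its restriction to the smallest reducing subspace containing $\xi$. We will use the following standard facts (see \cite{C1979,MP1989}): $0\leq g\leq1$, the spectrum $\sigma(T_p)$ is the essential support of $g$, and $g(\zeta)=-\operatorname{ind}(T_p-\zeta)$ for almost every $\zeta$ outside the essential spectrum $\sigma_e(T_p)$. Letting $w\to\infty$ in (\ref{eq:CP}) shows that
\begin{align}
d\mu_a(x)=\Big(\frac{1}{2\pi\lambda}\int g(x,y)\,dy\Big)dx, \label{eq:marginal}
\end{align}
and similarly for $\mu_b$.

\begin{thm}
\label{thm:spectrum}
Let $(a,b)$ be the bi-free sum of two non-constant rank one pairs with $\lambda_1+\lambda_2>0$. If both summands are elliptic with the same parameter, then $g$ is the indicator function of the region bounded by an ellipse. In every other case, $g=0$ almost everywhere outside $U\times V$, we have $0<g<1$ on an open set of full measure in $U\times V$, and
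\[
\sigma(T_p)=\sigma_e(T_p)=\supp(\mu_{a_1}\boxplus\mu_{a_2})\times\supp(\mu_{b_1}\boxplus\mu_{b_2}).
\]
If $\xi_j,a_j\xi_j,b_j\xi_j,b_ja_j\xi_j$ are linearly independent for some $j$, then $g$ is real analytic and satisfies $0<g<1$ on all of $U\times V$.
\end{thm}

We will show that $g(x,y)$ is not an integer by proving that $\|RS\xi\|$ is as large as possible when $(z,w)$ approaches $(x,y)$. The first two lemmas concern a single pair.

\begin{lem}
\label{lem:ellipse}
The principal function of an elliptic pair with parameter $\tau$ is the indicator function of
\[
\{(x,y)\mid |y-\varphi(b)-\tau(x-\varphi(a))|^2<2\lambda|\im\tau|\}.
\]
\end{lem}
\begin{proof}
Here $\lambda=-2\im\tau\,\|a^\circ\xi\|^2>0$. Define $Z$ by $Z^*=(2\lambda|\im\tau|)^{-1/2}(b^\circ-\tau a^\circ)$. Then $Z^*\xi=0$ and $[Z^*,Z]=P$, so by induction $Z^*Z^n\xi=Z^{n-1}\xi$ for $n\geq1$. Thus $Z$ is the unilateral shift on the space of $T_p$. Consequently $T_p$ is a Toeplitz operator whose symbol traces the boundary of the stated region, and this curve is $\sigma_e(T_p)$. Hence $g$ vanishes outside the curve and is a constant integer inside it. That integer is $1$, since $g\leq 1$ and $\iint g>0$.
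\end{proof}

\begin{lem}
\label{lem:identities}
For a rank one pair and non-real $z,w$,
\begin{align}
RS(z-a)\xi&=S\xi-i\lambda G_b(w)RS\xi, \label{eq:swap}\\
2\im z\,\im w\,\|RS\xi\|^2&=\re\frac{G(z,\bar w)-G(z,w)}{E(z,\bar w)}, \label{eq:norm-G}\\
2\lambda\im z\,\im w\,\|RS\xi\|^2&=\im\frac{E(z,w)}{E(z,\bar w)}. \label{eq:norm-E}
\end{align}
Moreover, $RS$ maps $\spn\{\xi,a\xi,b\xi,ba\xi\}$ onto $\spn\{\xi,R\xi,S\xi,RS\xi\}$.
\end{lem}
\begin{proof}
The commutation relation gives $S(z-a)=(z-a)S-i\lambda SPS$, which proves (\ref{eq:swap}). Together with $RS(w-b)\xi=R\xi$ and $RS(w-b)(z-a)\xi=\xi$, this proves the last assertion.

Multiplying the same operator identity by $R$ on both sides gives $SR\xi=(1+i\lambda\widetilde G)RS\xi$. Pairing with $\xi$ shows that $(1-i\lambda G)(1+i\lambda\widetilde G)=1$. Thus $RS\xi=E\,SR\xi$ and $\widetilde G=G/E$. Therefore
\[
\varphi(S^*RS)=E(z,w)\varphi(S^*SR)=E(z,w)\frac{\widetilde G(z,\bar w)-\widetilde G(z,w)}{2i\im w}=\frac{G(z,\bar w)-G(z,w)}{2i\im w\;E(z,\bar w)}.
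\]
The imaginary part of the left side is $-\im z\,\|RS\xi\|^2$, so (\ref{eq:norm-G}) holds. Equation (\ref{eq:norm-E}) follows from it and $E=1-i\lambda G$.
\end{proof}

From now until the end of the proof, $(a,b)$ is as in Theorem \ref{thm:spectrum} and the summands are labelled so that $\lambda_1>0$. As the summands are non-constant, the vectors $u_j$ and $v_j$ never vanish. The next lemma is a special case of Belinschi's regularity results \cite{B2008}. We include the short fixed point argument that suffices here.

\begin{lem}
\label{lem:U}
We have $\mu_a(U)=\mu_b(V)=1$, $\overline U=\supp\mu_a$, and $\overline V=\supp\mu_b$.
\end{lem}
\begin{proof}
Let $h_j(\zeta)=F_{a_j}(\zeta)-\zeta$. Since $\mu_{a_j}$ is not a point mass, $h_j$ maps $\bC^+$ into $\bC^+$. Since $\mu_{a_1}$ is absolutely continuous, $h_1$ is not a M\"obius transformation. By the Schwarz--Pick lemma, for $\im z\geq0$ the map $f_z(\zeta)=z+h_2(z+h_1(\zeta))$ has at most one fixed point in $\bC^+$, and $|f_z'|<1$ there. By (\ref{eq:subord}), $\omega_{j'}(z)=z+h_j(\omega_j(z))$, so $\omega_1(z)$ is that fixed point when $z\in\bC^+$.

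By (\ref{eq:marginal}), $\mu_a$ is absolutely continuous. Hence, for $\mu_a$-almost every $x$, the functions $\omega_1,\omega_2,F_a$ have finite vertical limits at $x$ and $\im F_a(x)>0$. By (\ref{eq:subord}), one of the limits $\omega_j(x)$ lies in $\bC^+$, and then so does $\omega_{j'}(x)=x+h_j(\omega_j(x))$. Thus $\omega_1(x)$ is a fixed point of $f_x$ in $\bC^+$. The implicit function theorem produces a holomorphic fixed point of $f_z$ for $z$ near $x$, which continues $\omega_1$ by uniqueness. Then $z+h_1(\omega_1(z))$ continues $\omega_2$, so $x\in U$.

This shows that $\mu_a(U)=1$. On $U$ the density of $\mu_a$ is $-\pi^{-1}\im G_{a_1}(\omega_1(x^+))>0$, so $\overline U=\supp\mu_a$. The proof for $b$ is the same.
\end{proof}

For $j=1,2$, define
\[
\theta_j=1+k_{j'}+k_jk_{j'}+k_{j'}k_jk_{j'}+\cdots=\frac{1+k_{j'}}{1-\rho}.
\]
This is the total weight of deleting an alternating word, possibly empty, that may precede the letter $j$.

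\begin{lem}
\label{lem:components}
For non-real $z,w$ and a non-empty alternating word $J=(j_1,\ldots,j_n)$, the component of $F_a(z)F_b(w)RS\xi$ in $\cH_J$ is
\begin{align*}
&\theta_{j_1}\,v_{j_1}\otimes\cdots\otimes v_{j_n}+\theta_{j_n}\,u_{j_1}\otimes\cdots\otimes u_{j_n}
+\sum_{p=1}^{n-1}u_{j_1}\otimes\cdots\otimes u_{j_p}\otimes v_{j_{p+1}}\otimes\cdots\otimes v_{j_n}\\
&\qquad+\sum_{p=1}^n\theta_{j_p}\,u_{j_1}\otimes\cdots\otimes u_{j_{p-1}}\otimes m_{j_p}\otimes v_{j_{p+1}}\otimes\cdots\otimes v_{j_n}.
\end{align*}
\end{lem}
\begin{proof}
By analytic continuation we may take $|z|$ and $|w|$ large. Then $F_aF_bRS\xi=\sum_{W,I}Wv_I$, where $W$ ranges over the alternating products of $X_1$ and $X_2$ and $I$ over the alternating words, both possibly empty. We sort the terms lying in $\cH_J$ as in Section \ref{sub:centred}.

The terms with neither a deletion nor a replacement give each tensor consisting of $p$ vectors $u$ followed by $n-p$ vectors $v$ exactly once, for $0\leq p\leq n$. Outcome (a) gives the tensor with $p=0$ with additional weight $\theta_{j_1}-1$. In outcome (c) the last deleted letter has index $j_n'$, so we obtain the tensor with $p=n$ with additional weight $\theta_{j_n}-1$. In outcome (b) with the replacement at position $p$ of the result, the deleted word is any word that may precede $j_p$. This gives the last sum.
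\end{proof}

\begin{lem}
\label{lem:test}
Let $(x,y)\in\Omega$, and let $(z_0,w_0)$ be $(x^+,y^+)$ or $(x^+,y^-)$. Then $0<g(x,y)<1$ if either of the following holds.
\begin{enumerate}
\item[(i)] For some $j$, the vectors $u_j,v_j,m_j$ are linearly independent and $\theta_j\neq0$ at $(z_0,w_0)$.
\item[(ii)] Near $(z_0,w_0)$ we have $m_1=\alpha u_1+\beta v_1$ with $\alpha$ and $\beta$ continuous. At $(z_0,w_0)$ the vectors $u_1,v_1$ are linearly independent and
\begin{align}
d:=(1+\theta_1\alpha)v_2+(1+\theta_1\beta)u_2+\theta_2m_2\neq0. \label{eq:d}
\end{align}
\end{enumerate}
\end{lem}
\begin{proof}
Let $z=x+i\epsilon$ and $w=y\pm i\epsilon$, with the sign of $w_0$ and with $\epsilon>0$ small. A hat will denote normalization of a non-zero vector.

In case (i), let $\psi$ be a unit vector in $\spn\{u_j,v_j,m_j\}$ orthogonal to $u_j$ and $v_j$, and put $\delta=|\theta_j\langle m_j,\psi\rangle|$. In case (ii), put $j=1$, choose unit vectors $e,f\in\spn\{u_1,v_1\}$ with $e\perp v_1$ and $f\perp u_1$, and let
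\[
\psi=e\otimes\hat d\otimes f,\qquad \delta=|\langle u_1,e\rangle\langle v_1,f\rangle|\,\|d\|.
\]
In both cases $\delta$ has a positive limit as $\epsilon\downarrow0$. For $r,s\geq0$, define
\[
\psi_{r,s}=(\hat u_j\otimes\hat u_{j'})^{\otimes2r}\otimes\psi\otimes(\hat v_{j'}\otimes\hat v_j)^{\otimes s}.
\]
These vectors are orthonormal. Indeed, if two distinct ones have the same length, then their values of $r$ differ. The last factor of $\psi$ in the one with smaller $r$ then faces $\hat u_j$ in the other, and it is orthogonal to $\hat u_j$.

Next we pair $\psi_{r,s}$ with the expression in Lemma \ref{lem:components}. In case (i), only the term with $m_j$ at the position of $\psi$ survives. In case (ii), a term vanishes if it has $v_1$ facing $e$ or $u_1$ facing $f$. The five remaining terms have only vectors $u$ before $\psi$ and only vectors $v$ after it, and their parts facing $\psi$ add up to
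\[
(u_1+\theta_1m_1)\otimes v_2\otimes v_1+u_1\otimes u_2\otimes(v_1+\theta_1m_1)+\theta_2\,u_1\otimes m_2\otimes v_1.
\]
Pairing the outer factors with $e$ and $f$ gives $\langle u_1,e\rangle\langle v_1,f\rangle d$. Hence, with $A=\|u_1\|^2\|u_2\|^2$ and $B=\|v_1\|^2\|v_2\|^2$, in both cases
\[
|\langle F_aF_bRS\xi,\psi_{r,s}\rangle|^2=\delta^2A^{2r}B^s.
\]
By Bessel's inequality,
\[
|F_aF_b|^2\|RS\xi\|^2\geq\frac{\delta^2}{(1-A^2)(1-B)}.
\]
Equation (\ref{eq:norms}) shows that $1-A$ and $1-B$ are $O(\epsilon)$, so $\liminf_{\epsilon\downarrow0}\epsilon^2\|RS\xi\|^2>0$.

Since $(x,y)\in\Omega$, Theorem \ref{thm:det} shows that $L(z,w)-L(z,\bar w)$ has a finite limit, whose imaginary part is $\pm\pi g(x,y)$. By (\ref{eq:norm-E}), the exponential of this limit is not real. Thus $g(x,y)$ is not an integer. As it belongs to $[0,1]$, the lemma follows.
\end{proof}

\begin{lem}
\label{lem:independent}
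If $\xi_j,a_j\xi_j,b_j\xi_j,b_ja_j\xi_j$ are linearly independent for some $j$, then $\Omega=U\times V$ and $0<g<1$ on $\Omega$.
\end{lem}
\begin{proof}
Fix $(x,y)\in U\times V$. The numbers $\omega_j(x^\pm)$ and $\eta_j(y^\pm)$ are not real, so the last assertion of Lemma \ref{lem:identities} shows that $u_j,v_j,m_j$ are linearly independent at each of the points $(x^\pm,y^\pm)$. In particular the Cauchy--Schwarz inequality for $k_j$ in (\ref{eq:k}) is strict. Hence $|\rho|<1$ at these four points, and $(x,y)\in\Omega$.

The left side of (\ref{eq:norm-G}) is never zero. Applying this to the other summand, we see that
\[
G_{j'}(\omega_{j'}(x^+),\eta_{j'}(y^\pm))\neq0
\]
for at least one choice of sign. By (\ref{eq:k}), $\theta_j\neq0$ for that choice, so Lemma \ref{lem:test}(i) applies.
\end{proof}

\begin{lem}
\label{lem:dependent}
Suppose $\xi_1,a_1\xi_1,b_1\xi_1,b_1a_1\xi_1$ are linearly dependent, and the summands are not both elliptic with the same parameter. Then $0<g<1$ on an open set of full measure in $U\times V$.
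\end{lem}
\begin{proof}
Let $(c_0+c_1a_1+c_2b_1+c_3b_1a_1)\xi_1=0$ be a non-trivial relation. Write $\omega=\omega_1(z)$ and $\eta=\eta_1(w)$, and set
\[
M=c_0+c_1\omega+c_2\eta+c_3\omega\eta,\qquad M_1=c_1+c_3\eta,\qquad M_2=c_2+c_3\omega,\qquad \Lambda=M+i\lambda_1M_1G_b(w).
\]
The relation becomes
\[
\big(M-M_1(\omega-a_1)-M_2(\eta-b_1)+c_3(\eta-b_1)(\omega-a_1)\big)\xi_1=0.
\]
Apply $F_aF_b(\omega-a_1)^{-1}(\eta-b_1)^{-1}$, use (\ref{eq:swap}), and project onto $\cH_1^\circ$. This gives
\[
\Lambda(u_1+v_1+m_1)=F_aM_1v_1+F_bM_2u_1.
\]
Thus, wherever $\Lambda\neq0$, we have $m_1=\alpha u_1+\beta v_1$ with
\[
1+\alpha=\frac{F_bM_2}{\Lambda},\qquad 1+\beta=\frac{F_aM_1}{\Lambda}.
\]
Define $d$ by (\ref{eq:d}). By Lemma \ref{lem:test}(ii) and the last paragraph of Section \ref{sub:subord}, it suffices to show that none of the holomorphic functions
\[
u_1\otimes v_1-v_1\otimes u_1,\qquad\Lambda,\qquad(1-\rho)\Lambda d
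\]
vanishes identically on $\bC^+\times\bC^+$.

If the first did, all of the vectors $u_1(z)$ would be parallel. The cyclic subspace of $a_1$ generated by $\xi_1$ would then be finite dimensional, contradicting the absolute continuity of $\mu_{a_1}$.

For the other two, put $(z,w)=(\zeta/t,\zeta'/t)$ with $\zeta,\zeta'\in\bC^+$, and let $t\downarrow0$. Then $\omega$ and $F_a$ are $z+O(1)$, while $\eta$ and $F_b$ are $w+O(1)$. Also
\[
u_2=\frac t\zeta a_2^\circ\xi_2+O(t^2),\qquad v_2=\frac t{\zeta'}b_2^\circ\xi_2+O(t^2),\qquad m_2=O(t^2),\qquad\theta_1,\theta_2\to1.
\]
If $c_3\neq0$, then $t^2\Lambda\to c_3\zeta\zeta'\neq0$ and $\alpha,\beta\to0$. Hence
\[
\frac dt\longrightarrow\frac{a_2^\circ\xi_2}{\zeta}+\frac{b_2^\circ\xi_2}{\zeta'},
\]
which is non-zero for suitable $\zeta$ and $\zeta'$.

If $c_3=0$, then $c_1$ and $c_2$ are both non-zero because the first summand is non-constant. We may take $c_2=1$ and $c_1=-\tau$. Then $b_1^\circ\xi_1=\tau a_1^\circ\xi_1$, and $\lambda_1>0$ forces $\im\tau<0$. For $\zeta'\neq\tau\zeta$ we obtain $t\Lambda\to\zeta'-\tau\zeta\neq0$ and
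\[
1+\alpha\to\frac{\zeta'}{\zeta'-\tau\zeta},\qquad 1+\beta\to\frac{-\tau\zeta}{\zeta'-\tau\zeta},\qquad
\frac dt\longrightarrow\frac{b_2^\circ\xi_2-\tau a_2^\circ\xi_2}{\zeta'-\tau\zeta}.
\]
The last limit is non-zero, since the second summand is not elliptic with parameter $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
We have $a^\circ\xi=a_1^\circ\xi_1+a_2^\circ\xi_2$, and likewise for $b$. Hence, if both summands are elliptic with parameter $\tau$, so is the sum, and Lemma \ref{lem:ellipse} applies.

Otherwise, Lemmas \ref{lem:independent} and \ref{lem:dependent}, together with Theorem \ref{thm:principal}, give all of the claims about $g$ on $U\times V$. Since $g\geq0$, equation (\ref{eq:marginal}) and Lemma \ref{lem:U} show that $g=0$ almost everywhere outside $U\times V$. Thus
\[
\sigma(T_p)=\overline U\times\overline V=\supp\mu_a\times\supp\mu_b.
\]
Every neighbourhood of a point of this set contains a set of positive measure on which $g$ is not an integer. The index formula therefore places the point in $\sigma_e(T_p)$.
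\end{proof}

\begin{cor}
\label{cor:Cramer}
Let $g$ be the principal function of a rank one pair with $\lambda>0$. Suppose that $g=1$ on a set of positive measure, or that the essential support of $g$ is not a product set. If $g$ is the principal function of a bi-free sum of two non-constant rank one pairs, then both summands are elliptic with the same parameter.
\end{cor}
\begin{proof}
We have $\lambda_1+\lambda_2=(2\pi)^{-1}\iint g>0$, and either hypothesis excludes the second alternative of Theorem \ref{thm:spectrum}.
\end{proof}

\begin{rem}
The last assertion of Theorem \ref{thm:spectrum} holds automatically for longer sums. For the bi-free sum of two non-constant pairs, $ba\xi$ has the non-zero component $a_1^\circ\xi_1\otimes b_2^\circ\xi_2$. Thus $\xi,a\xi,b\xi,ba\xi$ are linearly dependent only if $b_j^\circ\xi_j=\tau a_j^\circ\xi_j$ for a common $\tau$. Consequently, for a bi-free sum of three or more rank one pairs with all $\lambda_j>0$, either all summands are elliptic with one parameter, or $g$ is real analytic with values in $(0,1)$ on a product of two open sets and vanishes almost everywhere outside it.
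\end{rem}

\section{A Central Limit Theorem for Principal Functions}
\label{sec:clt}

We return to arbitrary trace class commutators. Let $(a,b)$ be a pair with
\[
\varphi(a)=\varphi(b)=0,\qquad\varphi(a^2)=\varphi(b^2)=1,\qquad c=\varphi(ab).
\]
Then $|c|<1$ unless $a\xi$ and $b\xi$ are parallel. In this section $(a_n,b_n)$ denotes the bi-free sum of $n$ copies of $(a/\sqrt n,b/\sqrt n)$, and the subscript $n$ refers to this pair.

\begin{thm}
\label{thm:clt}
Suppose $|c|<1$. Let $g_\infty$ vanish outside $[-2,2]^2$, and for $\alpha,\beta\in[0,\pi]$ let
\[
g_\infty(2\cos\alpha,2\cos\beta)=\frac{2\lambda}{\pi}\sin\alpha\sin\beta-\frac4\pi\sum_{m\geq2}\frac{\im(c^m)}{m}\sin m\alpha\,\sin m\beta.
\]
Then $\|g_n-g_\infty\|_{L^\infty(\bR^2)}=O(n^{-1/4})$ as $n\to\infty$.
\end{thm}

The principal function of $(a,b)$ itself need not be bounded. To prove the theorem we first put Theorem \ref{thm:det} in additive form. For any pair, the functions $zwG(z,w)$ and $zw\widetilde G(z,w)$ are holomorphic at $(\infty,\infty)$ with value $1$. We may therefore define holomorphic germs at $(0,0)$ by
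\[
C(s,t)=1-\frac{st}{G(K_a(s),K_b(t))},\qquad D(s,t)=\Big(L-\Log\frac{G}{\widetilde G}\Big)(K_a(s),K_b(t)).
\]
The germ $C$ is the mixed part of Voiculescu's partial $R$-transform. The germ $D$ vanishes for rank one pairs, because for them $E=G/\widetilde G$.

\begin{lem}
\label{lem:additive}
The germs $C$ and $D$ are additive under bi-free sums.
\end{lem}
\begin{proof}
Use the notation of Section \ref{sub:centred} for a sum of two pairs. At $(z,w)=(K_a(s),K_b(t))$ we have $\omega_j=K_{a_j}(s)$ and $\eta_j=K_{b_j}(t)$. Equation (\ref{eq:Voiculescu}) gives
\[
\frac{st}{G}=\frac1{1+k_1}+\frac1{1+k_2}-1,
\]
which by (\ref{eq:k}) is the additivity of $C$. The same equation and its conjugate give
\[
\frac G{\widetilde G}=\frac{1-\tilde\rho}{1-\rho}\prod_{j=1}^2\frac{G_j}{\widetilde G_j}(\omega_j,\eta_j).
\]
All factors are close to $1$. Subtracting the logarithm of this identity from Theorem \ref{thm:det} proves the additivity of $D$.
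\end{proof}

Let $G_{\rm sc}$ be the Cauchy transform of the standard semicircular law. The next estimate is a quantitative form of the superconvergence argument of Bercovici and Voiculescu \cite{BV1995}.

\begin{lem}
\label{lem:super}
Uniformly on $\bC\setminus\bR$, both $G_{a_n}-G_{\rm sc}$ and $G_{b_n}-G_{\rm sc}$ are $O(n^{-1/4})$.
\end{lem}
\begin{proof}
Put $\epsilon=n^{-1/2}$ and write $K_{a_n}(s)=s^{-1}+s+f_n(s)$. By the additivity and scaling of the $R$-transform, for large $n$ the function $f_n$ is holomorphic on $|s|<3$ and real on the real axis, and both $f_n$ and $f_n'$ are $O(\epsilon)$ on $|s|\leq2$.

Let $W$ be the component of $\{z\in\bC^+\mid|G_{a_n}(z)|<2\}$ that contains all points of large modulus. For $z\in W$ and $s=G_{a_n}(z)$, analytic continuation gives $z=s^{-1}+s+f_n(s)$. Hence
\[
0<\im z=\big(1+O(\epsilon)-|s|^{-2}\big)\im s.
\]
As $\im s<0$, we obtain $|s|^2\leq1+O(\epsilon)$. For large $n$ the set $W$ is therefore closed in $\bC^+$, so $W=\bC^+$.

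Let $s_0=G_{\rm sc}(z)$, so that $z=s_0^{-1}+s_0$ and $|s_0|<1$. Subtracting the two equations for $z$ gives $|s-s_0|\,|1-ss_0|=O(\epsilon)$. Since $s$ and $s_0$ both lie in the lower half-plane,
\[
|1-ss_0|^2=|s-\bar s_0|^2+(1-|s|^2)(1-|s_0|^2)\geq|s-s_0|^2-O(\epsilon).
\]
These two estimates imply $|s-s_0|^2=O(\epsilon)$. Conjugation handles the lower half-plane, and the proof for $b_n$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Up to terms of total degree at least three in $z^{-1}$ and $w^{-1}$, we have
\[
zwG=1+z^{-2}+w^{-2}+\frac c{zw},\qquad zw\widetilde G=1+z^{-2}+w^{-2}+\frac{\bar c}{zw},\qquad L=-\frac{i\lambda}{zw}.
\]
Thus, up to terms of degree at least three, $C=c\,st$ and $D=-i(\lambda+2\im c)st$. Dividing a pair by $\sqrt n$ divides the arguments of $C$ and $D$ by $\sqrt n$. Hence Lemma \ref{lem:additive} gives
\begin{align*}
C_n(s,t)&=nC(s/\sqrt n,t/\sqrt n)=c\,st+O(n^{-1/2}),\\
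D_n(s,t)&=nD(s/\sqrt n,t/\sqrt n)=-i(\lambda+2\im c)st+O(n^{-1/2}),
\end{align*}
uniformly on bounded sets.

Choose $r>1$ with $|c|r^2<1$. For large $n$, the function
\[
\Phi_n(s,t)=D_n(s,t)+\Log\big(1-\overline{C_n(\bar s,\bar t)}\big)-\Log\big(1-C_n(s,t)\big)
\]
is holomorphic on $|s|,|t|<r$. There it differs by $O(n^{-1/2})$ from the Lipschitz function
\[
\Phi(s,t)=-i\lambda st+2i\sum_{m\geq2}\frac{\im(c^m)}{m}(st)^m.
\]
By the definitions of $C_n$ and $D_n$, we have $L_n(z,w)=\Phi_n(G_{a_n}(z),G_{b_n}(w))$ near $(\infty,\infty)$. By Lemma \ref{lem:super}, for large $n$ both Cauchy transforms have modulus less than $r$, so this identity continues to all non-real $z$ and $w$. A second use of that lemma gives
\[
L_n(z,w)=\Phi(G_{\rm sc}(z),G_{\rm sc}(w))+O(n^{-1/4})
\]
uniformly on $(\bC\setminus\bR)^2$. With $s=G_{\rm sc}(z)$ and $t=G_{\rm sc}(w)$, equation (\ref{eq:poisson}) now yields
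\[
\cP[g_n](z,w)=\frac{2\lambda}\pi\im s\,\im t-\frac4\pi\sum_{m\geq2}\frac{\im(c^m)}m\im(s^m)\im(t^m)+O(n^{-1/4})
\]
uniformly on $\bC^+\times\bC^+$. The function $G_{\rm sc}$ extends continuously from $\bC^+$ to $\bR$. It is real outside $[-2,2]$ and equals $e^{-i\alpha}$ at $2\cos\alpha$. Letting $\im z=\im w$ tend to $0$ finishes the proof.
\end{proof}

\begin{rem}
For a hyponormal rank one pair we have $\lambda=-2\im c$, and $g_\infty$ is the principal function of the bi-free central limit distribution computed in \cite{DN2016}. In general, $g_\infty$ differs from the function obtained by putting $\lambda=-2\im c$ in its formula by
\[
\frac{\Tr(i[a,b])-\varphi(i[a,b])}{2\pi}\sqrt{4-x^2}\,\sqrt{4-y^2}
\]
on $[-2,2]^2$. Thus the limiting joint distribution and the single number $\Tr[a,b]$ together determine the limit of the principal functions.
\end{rem}

\end{document}
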